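\documentclass[oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools}

\title{Sheaf cohomology without choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{scholium}[defn]{Scholium}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
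\newcommand{\code}[1]{\ulcorner #1\urcorner}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
We determine the extent to which sheaf cohomology exists without the axiom of
choice. Call a site \emph{finitary} if its cohomology, defined at first by
proper classes of Yoneda extensions, commutes with directed colimits. We show in
intuitionistic set theory that coherent sites and stably compact locales are
finitary, and that sheaves on a finitary site have functorial acyclic
resolutions. We then construct a model of ZF in which \emph{every}
$\delta$-functor on every category of sheaves of modules commutes with directed
colimits. In this model a site has a cohomology theory if and only if it is
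finitary. In particular, a scheme has one if and only if it is quasicompact and
quasiseparated, and a regular locale has one if and only if it is compact.
\end{abstract}

\maketitle

\noindent
Grothendieck defined the cohomology of a sheaf by resolving it by injectives.
This recipe depends on the axiom of choice: Andreas Blass showed that
Zermelo--Fraenkel set theory does not prove that there is a nonzero injective
abelian group~\cite{blass79}. Ingo Blechschmidt examined flabby resolutions as a
substitute and left the problem of a constructive theory of sheaf cohomology
open~\cite{blechschmidt}. He conjectured that no such theory can cover all
sheaves, and he expected a well-behaved theory to exist under suitable
restrictions. We prove the conjecture and find the exact restriction on a site
under which all of its sheaves can be treated.

The difficulty is one of size. Yoneda's groups of extensions $\Ext^n(\O,F)$ can
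be defined without any choice, they have long exact sequences, and any
cohomology theory has to agree with them. But they are built from proper
classes, and the question is whether they are sets. We call a site
\emph{finitary} if these large groups commute with directed colimits in~$F$. In
Sections~\ref{sect:resolutions} and~\ref{sect:examples} we prove, using neither
choice nor excluded middle:
\begin{quote}
On a finitary site, every sheaf of modules has a functorial acyclic resolution,
and the global sections functor has derived functors. Coherent sites and stably
compact locales are finitary.
\end{quote}
This covers the Zariski and the étale cohomology of quasicompact quasiseparated
schemes and the cohomology of compact regular locales, with arbitrary
coefficients.

Commutation with colimits might seem to be a mere convenience of the
construction. Our main result, proved in Sections~\ref{sect:continuity}
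and~\ref{sect:model}, shows that it cannot be avoided.
\begin{quote}
If ZF is consistent, then it is consistent with ZF that every $\delta$-functor
from the sheaves of modules on any ringed site to abelian groups commutes with
directed colimits.
\end{quote}
The statement resembles Brouwer's theorem that all real functions are
continuous. It applies to all sites and all functors of the model, however they
are defined. In this model, a site has a cohomology theory \emph{if and only if}
it is finitary, and this equivalence holds degree by degree. For instance, the
global sections functor of the real line is not part of any $\delta$-functor,
and the cohomology of a group consists of sets up to degree $n+1$ if and only if
the group is of type~$\FP_n$. We also obtain a criterion which can be checked
by classical means (Theorem~\ref{thm:criterion}):
\begin{quote}
A site in a countable transitive model of ZFC has a cohomology theory in all
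choiceless extensions of that model if and only if its ordinary cohomology
commutes with filtered colimits.
\end{quote}

The connection between cohomology and choice was studied by
Blass~\cite{blass83} and recently by Matthew Niemiro~\cite{niemiro}, whose
results concern the vanishing of the first cohomology of discrete spaces.
Abelian categories with large Ext groups go back to Peter Freyd~\cite{freyd};
with choice, this phenomenon cannot occur for sheaves on a small site. Daniel
Christensen and Jarl Flaten developed Yoneda Ext in homotopy type theory and
showed that $\Ext^1$ of modules over a ring is small
there~\cite{christensen-flaten}. Our model shows that this can fail in~ZF.
Constructive higher sheaf models of that theory are built in~\cite{chs}.

On the positive side, we use the construction by which Baer and Grothendieck
produce injectives~\cite{tohoku}, stopped after $\omega$ steps. The resulting
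sheaves are akin to George Kempf's quasi-flasque sheaves~\cite{kempf}. With
choice, the commutation with colimits is classical for compact Hausdorff spaces
and for coherent toposes~\cite[Exposé~VI]{sga4}, and its relation to the
conditions $\FP_n$ is due to Robert Bieri and Beno Eckmann~\cite{bieri-eckmann}.
On the negative side, the idea of violating choice in a proper class of
independent ways appears in~\cite{blass79} and in the work of Asaf
Karagila~\cite{karagila14,karagila19} and David Roberts~\cite{roberts}. Two
features are specific to our model. Each stage is indexed by the names of the
earlier stages, so that all sites are affected, and a commutator argument
handles arbitrary functors.

\section{Large cohomology groups}\label{sect:large}

Up to the end of Section~\ref{sect:examples} we work in the intuitionistic set
theory IZF. A set is \emph{finite} if its elements can be listed, possibly with
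repetitions. Functors between large categories are definable classes, with
parameters allowed.

Let $X$ be a small site with a sheaf of rings~$\O$. If no sheaf of rings is
mentioned, then $\O = \ZZ$. By a \emph{module} we mean a sheaf of $\O$-modules.
The category $\Mod(\O)$ is abelian, it has canonically constructed colimits, and
filtered colimits are exact. Direct sums are exact even if the index set $A$
lacks decidable equality (compare~\cite{harting}), since they are colimits of
finite sums over the filtered category of maps $\{1,\dots,r\} \to A$. For an
object $U$ of the site, $\O[U]$ is the module representing $F \mapsto F(U)$. The
global sections functor is $\Gamma = \Hom(\O,\cdot)$.

We write $\Ext^n(M,F)$ for the class of $n$-fold extensions of $M$ by $F$,
considered up to Yoneda equivalence, with $\Ext^0 = \Hom$ and $\Ext^n = 0$ for
$n<0$. We call it \emph{small} if some set of extensions meets every equivalence
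class. We use two standard facts~\cite[Chapter~VII]{mitchell}. Their proofs only
manipulate finite diagrams and are constructive
(compare~\cite{christensen-flaten}).
\begin{enumerate}
\item[(Y1)] $\Ext^n$ is additive in each variable and has natural long exact
sequences in each variable.
\item[(Y2)] For $n \geq 0$, any $\xi \in \Ext^{n+1}(M,F)$ is of the form
$\delta\eta$ for some short exact sequence $0 \to F \to E \to Q \to 0$ and some
$\eta \in \Ext^n(M,Q)$.
\end{enumerate}

\begin{defn}
A \emph{$\delta$-functor} is a family $(T^n)_{n\in\ZZ}$ of additive functors
$\Mod(\O) \to \Ab$ with natural connecting maps which turn short exact sequences
into long exact sequences. Its values are required to be sets. It is a
\emph{cohomology theory} on $X$ if and only if $T^n = 0$ for $n<0$,
$T^0 \cong \Gamma$, and for $n>0$ any element of $T^n(F)$ is killed by some
monomorphism $F \to E$.
\end{defn}

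Any construction of derived functors of $\Gamma$ by acyclic resolutions, of
whichever kind, yields a cohomology theory in this sense. The following
observation is well known~\cite{buchsbaum}.

\begin{prop}\label{prop:unique}
If $T$ is a cohomology theory, then $\Ext^n(\O,F) \cong T^n(F)$ naturally
in~$F$. In particular, all $\Ext^n(\O,F)$ are small.
\end{prop}

\begin{proof}
Send an extension to the image of $1 \in T^0(\O)$ under its iterated connecting
map. These maps commute with connecting maps. Assume that they are bijective in
degree~$n$. Any element of $T^{n+1}(F)$ is in the image of a connecting map,
which gives surjectivity in degree $n+1$. If $\xi = \delta\eta$ as in~(Y2) is
sent to zero, then the image of $\eta$ lifts to $T^n(E)$. Hence $\eta$ lifts to
$\Ext^n(\O,E)$ and $\xi = 0$.
\end{proof}

\begin{defn}
A \emph{null system} is a directed system $(F_i)_i$ of modules with colimit
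zero. Let $T$ be an additive functor, possibly with large values. An element of
$T(F_i)$ \emph{dies} if its image in some $T(F_j)$ is zero. The functor $T$ has
\emph{finite character} if and only if, for any null system, all elements of all
$T(F_i)$ die.

A module $M$ is \emph{$n$-finitary} if and only if $\Ext^k(M,\cdot)$ has finite
character for all $k \leq n$, and \emph{finitary} if and only if this holds for
all~$k$. The ringed site $X$ is \emph{finitary} if and only if the module $\O$
is.
\end{defn}

If $T' \to T \to T''$ is exact and the outer functors have finite character,
then so does~$T$.

\begin{lemma}\label{lemma:colimits}
All terms of a possibly large $\delta$-functor have finite character if and only
if all of them commute with directed colimits.
\end{lemma}

\begin{proof}
The ``if'' direction is trivial. For the converse, let $F = \colim_i F_i$ and
let $N_i$, $M_i$ and $Q_i$ be the kernel, image and cokernel of $F_i \to F$.
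Then $(N_i)_i$ and $(Q_i)_i$ are null systems. The long exact sequences show
that both maps $\colim_i T^n(F_i) \to \colim_i T^n(M_i) \to T^n(F)$ are
bijective.
\end{proof}

\section{Acyclic resolutions}\label{sect:resolutions}

Let $F$ be a module. Consider the set of all triples $(P,N,f)$, where
$P = \O[U_1] \oplus \dots \oplus \O[U_r]$ is given by a finite list of objects,
$N \subseteq P$ is a submodule and $f : N \to F$ is linear. We define $\Q F$ to
be the pushout of
\[ F \longleftarrow \bigoplus_{(P,N,f)} N \longrightarrow \bigoplus_{(P,N,f)} P. \]
This is a functor of $F$, and the natural map $F \to \Q F$ is a monomorphism.

\begin{lemma}\label{lemma:efface}
Let $n \geq 0$. If $\Ext^n(M,\cdot)$ has finite character, then the map
$\Ext^{n+1}(M,F) \to \Ext^{n+1}(M,\Q F)$ is zero.
\end{lemma}

\begin{proof}
Let $\xi = \delta\eta$ as in~(Y2). For a finite set $w$ of local sections
of~$E$, let $E_w$ be the submodule generated by $F$ and $w$, and let
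$Q_w \defeq E_w/F$. The quotients $Q/Q_w$ form a null system. Hence $\eta$
vanishes in some $\Ext^n(M,Q/Q_w)$ and lifts to $\Ext^n(M,Q_w)$. It follows that
$\xi$ is killed by $F \to E_w$.

A listing of $w$ gives a map $P \to E_w$. Let $N$ be the preimage of $F$ and let
$f : N \to F$ be the induced map. Then $E_w$ is the pushout of
$F \leftarrow N \to P$, so $F \to \Q F$ factors over $E_w$.
\end{proof}

Let $\Q^\infty F$ be the colimit of $F \to \Q F \to \Q\Q F \to \cdots$. We embed
$F$ into $\C^0F \defeq \Q^\infty F$, the cokernel into
$\C^1 F \defeq \Q^\infty(\C^0F/F)$, and so on. This yields a functorial
resolution $0 \to F \to \C^\bullet F$.

\begin{thm}\label{thm:existence}
Let $M$ be a module.
\begin{enumerate}
\item If $M$ is $n$-finitary, then $\Ext^k(M,F)$ is small for all $F$ and all
$k \leq n+1$. In these degrees it is naturally isomorphic to the group $S^k(F)$
defined by
\[ S^0(F) \defeq \Hom(M,F), \qquad
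   S^{k+1}(F) \defeq \coker\bigl(S^k(\Q F) \to S^k(\Q F/F)\bigr). \]
\item If $M$ is finitary, then $\Ext^k(M,\Q^\infty F) = 0$ for $k>0$, and
$\Ext^k(M,F) \cong H^k(\Hom(M,\C^\bullet F))$ for all~$k$.
\item If $X$ is finitary, then $H^k(X,F) \defeq H^k(\Gamma(\C^\bullet F))$ is a
cohomology theory.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lemma:efface}, the sequence
\[ \Ext^k(M,\Q F) \to \Ext^k(M,\Q F/F) \to \Ext^{k+1}(M,F) \to 0 \]
is exact for $0 \leq k \leq n$. This proves~(1). If $M$ is finitary, then
$\Ext^k(M,\Q^\infty F)$ is the colimit of the groups $\Ext^k(M,\Q^m F)$ by
Lemma~\ref{lemma:colimits}, and for $k>0$ the transition maps are zero.
Dimension shifting gives the rest of~(2). For~(3), transport the connecting maps
of $\Ext^\bullet(\O,\cdot)$ along the isomorphism of~(2).
\end{proof}

\section{Finitary sites}\label{sect:examples}

The classical proofs that cohomology commutes with colimits start from injective
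or flabby resolutions. We need arguments which apply directly to the large
groups.

\begin{lemma}\label{lemma:local}
Let $(F_i)_i$ be a null system and let $\xi \in \Ext^n(\O[U],F_i)$. The
morphisms $U' \to U$ such that $\xi|_{U'}$ dies form a covering sieve.
\end{lemma}

\begin{proof}
For $n=0$, this holds because the colimit is the sheafification of the
sectionwise colimit. For $n>0$, any class $\xi = \delta\eta$ even vanishes
locally. Indeed, if $n = 1$ then the section $\eta \in Q(U)$ locally lifts
to~$E$, and if $n>1$ then $\eta$ vanishes locally by induction.
\end{proof}

A site is \emph{coherent} if and only if it has finite limits and any covering
sieve contains a finite covering family.

\begin{prop}\label{prop:coherent}
On a coherent site, all modules $\O[U]$ are finitary. In particular, the site is
finitary.
\end{prop}

\begin{proof}
Assume that $\Ext^m(\O[U],\cdot)$ has finite character for all $U$ and all
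$m<n$. Let $(F_i)_i$ be a null system and $\xi \in \Ext^n(\O[U],F_i)$. By
Lemma~\ref{lemma:local} we may assume, after increasing $i$, that $\xi$ vanishes
on the members of a finite covering $(U_a \to U)_a$. The modules
\[ C_p \defeq \bigoplus_{a_0,\dots,a_p} \O[U_{a_0} \times_U \dots \times_U U_{a_p}] \]
form a resolution of $\O[U]$, since the augmented Čech complex is locally
contractible. Break it into short exact sequences
$0 \to K_{p+1} \to C_p \to K_p \to 0$ with $K_0 = \O[U]$. The exact sequences
\[ \Ext^{m-1}(K_{p+1},\cdot) \to \Ext^m(K_p,\cdot) \to \Ext^m(C_p,\cdot) \]
show, by induction on $m$, that $\Ext^m(K_p,\cdot)$ has finite character for all
$p$ and all $m<n$. Since $\xi$ vanishes on $C_0$, it comes from
$\Ext^{n-1}(K_1,F_i)$. Hence it dies.
\end{proof}

Let $\ll$ denote the way-below relation on the opens of a locale~$X$. The locale
is \emph{stably compact} if and only if any open is the join of the opens way
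below it, $X \ll X$, and $V_1 \ll U_1$ and $V_2 \ll U_2$ imply
$V_1 \wedge V_2 \ll U_1 \wedge U_2$. The relation $\ll$ then interpolates.
Compact regular locales and coherent locales are stably
compact~\cite[Chapter~VII]{johnstone}.

\begin{prop}\label{prop:compact}
Any stably compact ringed locale is finitary.
\end{prop}

\begin{proof}
We show by induction on $n$ that, for any null system $(F_i)_i$, any
$\xi \in \Ext^n(\O[U],F_i)$ and any $V \ll U$, the restriction $\xi|_V$ dies.
The case $V = U = X$ is the claim.

Let $\mathcal D$ be the set of opens $V$ for which there is an open $V'$ with
$V \ll V' \leq U$ such that $\xi|_{V'}$ dies. This set is closed downward,
contains the least open, and has join $U$ by Lemma~\ref{lemma:local}. It
suffices to show that it is closed under binary joins, for then it contains any
$V \ll U$.

Let $V_1, V_2 \in \mathcal D$, with witnesses $V_1', V_2'$, and interpolate
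$V_a \ll W_a \ll V_a'$. After increasing $i$, the class $\xi$ vanishes on $V_1'$
and on $V_2'$. By the exact sequence
\[ 0 \to \O[V_1' \wedge V_2'] \to \O[V_1'] \oplus \O[V_2'] \to \O[V_1' \vee V_2'] \to 0, \]
its restriction to $V_1' \vee V_2'$ is $\delta\eta$ for a class $\eta$ of degree
$n-1$ on $V_1' \wedge V_2'$. The restriction of $\eta$ to
$W_1 \wedge W_2 \ll V_1' \wedge V_2'$ dies, by induction or because $n=0$. By
naturality, $\xi|_{W_1 \vee W_2}$ dies. Since $V_1 \vee V_2 \ll W_1 \vee W_2$,
we are done.
\end{proof}

\begin{scholium}
In IZF, coherent ringed sites and stably compact ringed locales have cohomology
theories, computed by the acyclic resolution $\C^\bullet F$. For a morphism
$f : Y \to X$ of coherent sites, $H^n(f_*\C^\bullet F)$ is the sheaf associated
to $U \mapsto H^n(f^{-1}U,F)$, so higher direct images exist as well.
\end{scholium}

\begin{proof}
Combine Theorem~\ref{thm:existence} with Propositions~\ref{prop:coherent}
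and~\ref{prop:compact}, and note that the resolution $\C^\bullet F$ does not
depend on~$M$.
\end{proof}

Examples of coherent sites are the quasicompact opens of a quasicompact
quasiseparated scheme and the finitely presented étale schemes over it. Here and
below the spectrum of a ring is understood to be a locale, as is customary in
the absence of choice.

\section{Automatic continuity}\label{sect:continuity}

From now on we use classical logic. In this section we work in ZF and derive the
commutation with colimits from a single statement about torsors.

For a set $I$, let $\Fin(I)$ be the set of its finite subsets and let $K = K(I)$
be the free abelian group on symbols $\varepsilon_v$, $v \in \Fin(I)$. For
$u \in \Fin(I)$, let $K_u$ be the subgroup generated by the $\varepsilon_v$ with
$v \supseteq u$. Torsors are by definition nonempty.

\begin{defn}
A \emph{protorsor} over $I$ is a family $t = (t_u)_{u \in \Fin(I)}$ of
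$K/K_u$-torsors together with compatible $K$-equivariant maps $t_{u'} \to t_u$,
$x \mapsto x|_u$, for $u \subseteq u'$. An isomorphism of protorsors is a
compatible family of equivariant bijections. Translation by $k \in K$ is an
automorphism $k_t$ of~$t$.

Let $\varphi : K \to A$ be a homomorphism of abelian groups and let $\G$ be a
set of protorsors, regarded as a groupoid. A \emph{$\varphi$-pushforward} on
$\G$ is a functor $\Phi$ from $\G$ to $A$-torsors such that $\Phi(k_t)$ is
translation by $\varphi(k)$ for all $k$ and~$t$.
\end{defn}

If $\varphi$ vanishes on some $K_u$, then $t \mapsto t_u \times^K A$ is a
$\varphi$-pushforward. Otherwise there is no evident way to define one without
making choices. The following principle asserts that this is indeed impossible,
even if the protorsors are first sorted into a prescribed set of classes.

\begin{defn}
The \emph{torsor principle} is the following statement. Let $S$ be a nonempty
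set, $A$ an abelian group, $\psi : \Fin(S) \to A \setminus \{0\}$ a map and $B$
a set. Then there are a surjection $q : I \to S$ and a set $\G$ of protorsors
over $I$ such that any isomorphism-invariant map $\chi : \G \to B$ has a fiber
which admits no $\varphi$-pushforward, where $\varphi : K(I) \to A$ is given by
$\varphi(\varepsilon_v) \defeq \psi(q[v])$.
\end{defn}

\begin{thm}\label{thm:consistent}
If ZF is consistent, then so is ZF with the torsor principle.
\end{thm}

\begin{thm}\label{thm:continuity}
Assume the torsor principle. Let $(X,\O)$ be a ringed site. Let
$T^-, T, T^+ : \Mod(\O) \to \Ab$ be additive functors with natural connecting
maps such that any short exact sequence $0 \to F' \to E \to F \to 0$ induces an
exact sequence
\[ T^-(F) \xrightarrow{\delta^-} T(F') \to T(E) \to T(F) \xrightarrow{\delta^+} T^+(F'). \]
Then $T$ has finite character. In particular, any $\delta$-functor commutes with
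directed colimits.
\end{thm}

Theorem~\ref{thm:consistent} is proved in Section~\ref{sect:model}. The idea
behind Theorem~\ref{thm:continuity} is that a protorsor can be used to twist a
split extension. Since $T^+$ takes values in sets, it cannot tell all these
twists apart, so a given element $c \in T(F)$ lifts along many of them. The sets
of lifts of $c$ then constitute a pushforward.

\begin{proof}[Proof of Theorem~\ref{thm:continuity}]
Assume that $(F_i)_i$ is a null system and that $c \in T(F_{i_0})$ does not die.
Let $F \defeq F_{i_0}$ and $S \defeq \{ i \,|\, i \geq i_0 \}$. For
$w \in \Fin(S)$ let $N_w \defeq \sum_{i \in w} \ker(F \to F_i)$. As directed
colimits are exact, $F$ is the directed union of the~$N_w$. We set
\[ F' \defeq \bigoplus_{w \in \Fin(S)} F/N_w, \qquad A \defeq T(F'), \qquad
   B \defeq \Hom(T^-(F),A) \times T^+(F'). \]
Let $e_w$ be the composite $F \to F/N_w \to F'$ and let
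$\psi(w) \defeq T(e_w)(c)$. This element is not zero, because $F/N_w \to F'$ is
a split monomorphism and $F \to F_i$ factors over $F/N_w$ for any upper bound
$i \in S$ of~$w$.

Let $q : I \to S$, $\G$ and $\varphi$ be given by the torsor principle. Define a
homomorphism $e : K \to \Hom(F,F')$ by $e(\varepsilon_v) \defeq e_{q[v]}$. Then
$\varphi(k) = T(e(k))(c)$ for all $k \in K$, and $e(k)$ vanishes on $N_{q[u]}$
if $k \in K_u$.

Let $t$ be a protorsor. The pairs $(u,x)$ with $x \in t_u$ form a directed
preorder, where $(u,x) \leq (u',x')$ if and only if $u \subseteq u'$. To $(u,x)$
we attach the module $F' \oplus N_{q[u]}$, with transition maps
\[ (a,b) \longmapsto \bigl(a + e(x - x'|_u)(b),\ b\bigr). \]
Here $x - x'|_u$ is an element of $K/K_u$, so the formula is well-defined, and
these maps are compatible with composition. The colimit $E_t$ sits in a short
exact sequence
\[ 0 \to F' \xrightarrow{\iota} E_t \xrightarrow{p} F \to 0. \]
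Isomorphisms of protorsors functorially induce isomorphisms of extensions. The
automorphism $k_t$ carries the term at $(u,x)$ identically to the term at
$(u,x+k)$, so it induces $\id + \iota\, e(k)\, p$.

Let $\chi(t) \defeq (\delta^-, \delta^+(c)) \in B$, formed with the connecting
maps of $E_t$. This map is isomorphism-invariant. Hence it has a fiber
$\G' \subseteq \G$ without a $\varphi$-pushforward. In particular $\G'$ is not
empty; fix $t^0 \in \G'$.

For $t \in \G'$, let $E'_t$ be the Baer difference $E_t - E_{t^0}$. This
extension is again functorial in $t$, and $k_t$ again acts as
$\id + \iota\, e(k)\, p$. By naturality and additivity, the connecting maps of a
Baer difference are the differences of the connecting maps. So for $E'_t$ we
have $\delta^- = 0$ and $\delta^+(c) = 0$. Therefore
\[ \Phi(t) \defeq \{ y \in T(E'_t) \,|\, T(p)(y) = c \} \]
is an $A$-torsor, functorially in $t \in \G'$. The automorphism $k_t$ acts on it
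by $y \mapsto y + T(\iota)(T(e(k))(c))$, which is translation by $\varphi(k)$.
Thus $\Phi$ is a $\varphi$-pushforward on $\G'$, a contradiction.

The final claim follows by Lemma~\ref{lemma:colimits}.
\end{proof}

\section{A model of the torsor principle}\label{sect:model}

Let $V$ be a countable transitive model of ZFC; the relative consistency
statement follows from the construction in the usual way. We use symmetric
extensions as in~\cite[Chapter~15]{jech}, in particular the symmetry lemma: if
$\pi$ is an automorphism of the forcing and $p \Vdash \theta(\tau)$, then
$\pi p \Vdash \theta(\pi\tau)$. Following Jech and Sochor, we represent the
elements of a structure by sets of Cohen subsets. We first describe the
structure, working in~$V$.

For a set $I$ and an ordinal $\alpha$, the set $L(I,\alpha)$ of \emph{labels} is
the disjoint union of $I$, the set of \emph{points} $(\nu,j,u,y)$ and the set of
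\emph{arrows} $(\nu,j,j',k)$. Here $\nu < \alpha$, $j,j' \in \ZZ$,
$u \in \Fin(I)$, $k \in K = K(I)$ and $y \in K/K_u$. We call $\nu$ the
\emph{index} of a point or an arrow.

A permutation $\sigma$ of $I$ acts on $\Fin(I)$ and on $K$, and it carries $K_u$
to $K_{\sigma u}$. A \emph{lift} of $\sigma$ is a permutation of $L(I,\alpha)$
which extends $\sigma$ and is of the form
\begin{equation}\label{eq:lift}
\begin{aligned}
(\nu,j,u,y) &\longmapsto (\nu,\ j+n_\nu,\ \sigma u,\ \sigma y + k_{\nu,j}), \\
(\nu,j,j',k) &\longmapsto (\nu,\ j+n_\nu,\ j'+n_\nu,\ \sigma k + k_{\nu,j'} - k_{\nu,j})
\end{aligned}
\end{equation}
for some $n_\nu \in \ZZ$ and $k_{\nu,j} \in K$. Composites and inverses of lifts
are lifts. The \emph{canonical lift} is the one with all $n_\nu$ and $k_{\nu,j}$
zero; it depends multiplicatively on~$\sigma$.

The group $K/K_u$ is free on the $\varepsilon_v$ with $v \not\supseteq u$. We
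say that an element of $I$ \emph{involves} itself, and that a point or an arrow
\emph{involves} the elements of $u$ and of those $v$ for which $\varepsilon_v$
occurs in $y$ or~$k$. A label involves only finitely many elements. If $\sigma$
fixes them, then its canonical lift fixes the label.

By recursion on $\alpha$ we now define a set $I_\alpha$, a regular cardinal
$\kappa_\alpha$, the set $L_\alpha \defeq L(I_\alpha,\alpha)$ and the set
$D_\alpha \defeq L_\alpha \times \kappa_\alpha$ of \emph{coordinates of
level~$\alpha$}. Different levels are regarded as disjoint, and $D_{<\alpha}$ is
the union of the levels below~$\alpha$. The coordinate $(a,\ell)$ has
\emph{label}~$a$. Fix an arbitrary infinite cardinal~$\mu$.

\begin{enumerate}
\item $\PP_\alpha$ is the set of partial maps from
$\bigcup_{\beta<\alpha} D_\beta \times \kappa_\beta$ to $\{0,1\}$ whose part of
level $\beta$ has size less than $\kappa_\beta$ for each $\beta$, ordered by
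reverse inclusion.
\item $\Pi_\alpha$ is the group of level-preserving permutations $\pi$ of
$D_{<\alpha}$ with the following property for each $\beta<\alpha$: the
restriction of $\pi$ to $D_{<\beta}$ belongs to $\Pi_\beta$, and there is a lift
$\rho$ of the permutation of $I_\beta$ which it induces such that $\pi$ maps
$\{a\} \times \kappa_\beta$ onto $\{\rho a\} \times \kappa_\beta$ for all
$a \in L_\beta$. We write $\pi a \defeq \rho a$.
\item The group $\Pi_\alpha$ acts on $\PP_\alpha$ and on names. A finite set
$d \subseteq D_{<\alpha}$ \emph{supports} a name if any $\pi$ which fixes $d$
pointwise fixes the name. $\HS_\alpha$ is the class of $\PP_\alpha$-names which
hereditarily have supports.
\item $I_\alpha$ is the set of names in $\HS_\alpha$ whose rank as a name is
less than~$\alpha$. It is invariant under $\Pi_\alpha$.
\item $\kappa_\alpha \defeq \lambda_\alpha^+$, where $\lambda_\alpha$ is the
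least regular cardinal above $\mu$, $|\PP_\alpha|$, $|L_\alpha|$ and all
earlier~$\kappa_\beta$.
\end{enumerate}

Let $G$ be generic for $\PP \defeq \bigcup_\alpha \PP_\alpha$. For each
$\alpha$, this class forcing is the product of $\PP_\alpha$, which has size less
than $\lambda_\alpha$, and a forcing closed under descending sequences of length
at most~$\lambda_\alpha$. By Easton's argument, such a product preserves ZFC,
also for formulas mentioning $V$ and~$G$
(see~\cite[proof of Theorem~15.18]{jech} and~\cite{reitz}).

Let $W_\alpha \defeq \{ \tau^G \,|\, \tau \in \HS_\alpha \}$. These are
symmetric extensions by set forcing, hence transitive models of ZF, and they
increase with~$\alpha$. Their union $W$ is thus transitive and closed under the
Gödel operations. Any subset of $W$ in $V[G]$ is contained in one of the sets
$\{ \tau^G \,|\, \tau \in I_\alpha \} \in W_\alpha$. So $W$ is almost universal,
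and it is a model of ZF by~\cite[Theorem~13.9]{jech}.

Each coordinate of level $\alpha$ contributes a generic subset of
$\kappa_\alpha$. For $a \in L_\alpha$, let $\code{a}$ be the canonical name for
the set of the generic subsets contributed by the coordinates with label~$a$.
These names are forced to be distinct, and $\pi\code{a} = \code{\pi a}$. In
particular, any one coordinate with label $a$ supports~$\code{a}$. From them we
build canonical names for the following objects.
\begin{itemize}
\item The set $I \defeq \{ \code{\tau}^G \,|\, \tau \in I_\alpha \}$ and the map
$\ev : \code{\tau}^G \mapsto \tau^G$ on it. In $V[G]$ we identify $\Fin(I)$ and
$K(I)$ with $\Fin(I_\alpha)$ and $K(I_\alpha)$.
\item For $\nu<\alpha$ and $j \in \ZZ$, the protorsor $t_{\nu,j}$ over $I$ whose
component at $u$ consists of the sets $\code{(\nu,j,u,y)}^G$. The action and the
transition maps are read off from~$y$.
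\item For an arrow $a = (\nu,j,j',k)$, the isomorphism
$m_a : t_{\nu,j} \to t_{\nu,j'}$ given by $y \mapsto y+k$.
\item The set $\G$ of all $t_{\nu,j}$, and for each $\nu$ the groupoid $\G_\nu$
formed by the $t_{\nu,j}$ and the $m_a$ of index~$\nu$.
\end{itemize}
By~\eqref{eq:lift} we have $\pi \dot t_{\nu,j} = \dot t_{\nu,j+n_\nu}$ and
$\pi \dot m_a = \dot m_{\pi a}$, while the names of $I$, $\ev$, $\G$ and
$\G_\nu$ are fixed by all~$\pi$. Hence all these objects belong to~$W$.

For the next two lemmas fix ordinals $\alpha<\beta$, and let $\Vdash$ refer to
$\PP_\beta$. A finite set $d \subseteq D_{<\beta}$ is \emph{closed} if and only
if, for any coordinate in $d$ of level $\gamma > \alpha$, each name involved in
its label is supported by $d \cap D_{<\gamma}$. Finite unions of closed sets are
closed. By induction on the highest level, any finite set is contained in a
closed one. We write $d^+ \defeq d \cup D_{<\alpha}$.

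\begin{lemma}\label{lemma:restrict}
Let $d$ be closed. Let $\theta$ be a statement whose parameters are fixed by any
$\pi \in \Pi_\beta$ which fixes $d^+$ and $L_\alpha$ pointwise. If
$p \Vdash \theta$, then the restriction of $p$ to the coordinates in $d^+$
forces $\theta$ as well.
\end{lemma}

\begin{proof}
Let $r$ extend this restriction. It suffices to find such a permutation $\pi$
for which $\pi p$ is compatible with~$r$. We let $\pi$ be the identity on
$D_{<\alpha}$ and define it on the levels $\gamma \geq \alpha$ by recursion. On
$L_\gamma$ we use the canonical lift. This is the identity if $\gamma = \alpha$,
and by closedness it always fixes the labels of $d \cap D_\gamma$. For each
label $a$ we pick a bijection
$\{a\} \times \kappa_\gamma \to \{\pi a\} \times \kappa_\gamma$ which fixes the
elements of $d$ and sends the other coordinates used by $p$ to coordinates not
used by~$r$. This is possible because $p$ and $r$ use fewer than $\kappa_\gamma$
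coordinates of level~$\gamma$.
\end{proof}

Let $H$ be the Heisenberg group, generated by $f$, $g$ and a central element $z$
subject to $gf = fgz$. We write $\bar h$ for the image of $h \in H$ in
$H/\langle z \rangle = \ZZ^2$.

\begin{lemma}\label{lemma:heisenberg}
Let $e \subseteq d$ be closed sets. Let $\nu<\alpha$ not be the index of any
label of $e \cap D_\alpha$. Then there are a basis element
$\varepsilon = \varepsilon_v$ of $K(I_\alpha)$ and a homomorphism
$H \to \Pi_\beta$ such that:
\begin{enumerate}
\item On the labels in $L_\alpha$ of index $\nu$, the elements $f$, $g$ and $z$
act by~\eqref{eq:lift} with $\sigma = \id$ and with $(n_\nu,k_{\nu,j})$ equal to
$(1,0)$, $(0,j\varepsilon)$ and $(0,\varepsilon)$, respectively.
\item $H$ fixes $e^+$ pointwise, and $z$ fixes $d^+$ pointwise.
\item All sets $hd$ are closed, and $hd \cap h'd \subseteq e^+$ if
$\bar h \neq \bar h'$.
\end{enumerate}
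\end{lemma}

\begin{proof}
Let $v$ be the union of all $u$ such that some point $(\nu,j,u,y)$ is a label of
$d \cap D_\alpha$. Let $H$ act trivially on $D_{<\alpha}$. Let it act on the
labels in $L_\alpha$ of index $\nu$ as in~(1), and trivially on the other labels
in~$L_\alpha$. The relations of $H$ are respected: $z$ commutes with $f$
and~$g$, and both $gf$ and $fgz$ are given by $(1,(j+1)\varepsilon)$. The group
$H$ fixes the labels of $e \cap D_\alpha$. The element $z$ fixes the labels of
$d \cap D_\alpha$, since it fixes all arrows and since $\varepsilon \in K_u$ for
$u \subseteq v$.

We define the action on $D_\gamma$ for $\gamma \geq \alpha$ by recursion,
maintaining~(2). For $\gamma>\alpha$, let $H$ act on $L_\gamma$ by canonical
lifts. By closedness, $H$ then fixes the labels of $e \cap D_\gamma$ and $z$
fixes those of $d \cap D_\gamma$. For each $H$-orbit in $L_\gamma$ we pick an
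action of $\ZZ^2$ on $\kappa_\gamma$ as follows. If the orbit consists of a
label $a$ of $e$, the action fixes the ordinals $\ell$ with $(a,\ell) \in e$. On
all other ordinals, and on all ordinals for the other orbits, it is free.
Moreover, distinct ordinals which occur as second components in
$d \cap D_\gamma$ lie in distinct $\ZZ^2$-orbits. We set
$h(a,\ell) \defeq (ha, \bar h \ell)$, using the action picked for the orbit
of~$a$.

This ensures~(2) and the second part of~(3). The set $hd$ is closed because,
above level $\alpha$, the label $ha$ involves exactly the $h$-images of the
names involved in~$a$.
\end{proof}

The reason why $W$ contains no pushforward can now be seen. The permutation $z$
fixes a given element of $\Phi(t_{\nu,0})$, but it acts on $t_{\nu,0}$ as
translation by~$\varepsilon$. The discrepancy $\varphi(\varepsilon)$ should
depend additively on the permutation, and so it should vanish on the
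commutator~$z$. Some care is needed because discrepancies are only determined by
conditions.

\begin{proof}[Proof of Theorem~\ref{thm:consistent}]
We verify the torsor principle in~$W$. Let $S, A, \psi, B \in W$ be given and
fix $s_0 \in S$. Take $\alpha$ so large that $S$, $A$, $\psi$ and $s_0$ have
names in $\HS_\alpha$, that any element of $S$ has a name in $I_\alpha$, and
that $|\alpha| > |B| + \aleph_0$ in $V[G]$. Let $I$ and $\G$ be the sets
constructed at level~$\alpha$. Define $q(i) \defeq \ev(i)$ if $\ev(i) \in S$ and
$q(i) \defeq s_0$ otherwise. Then $q : I \to S$ is a surjection in~$W$.

Let $\chi : \G \to B$ be an isomorphism-invariant map in~$W$. It is constant on
each $\G_\nu$. By the choice of $\alpha$, some fiber contains the objects of
$\G_\nu$ for infinitely many~$\nu$. Assume that $\Phi \in W$ is a
$\varphi$-pushforward on this fiber.

Take $\beta>\alpha$, a name $\dot\Phi \in \HS_\beta$ and a closed support $e$
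of~$\dot\Phi$. Among the infinitely many $\nu$, pick one which is not the index
of a label of $e \cap D_\alpha$. Pick an element of $\Phi(t_{\nu,0})$, a name
$\dot x \in \HS_\beta$ for it and a closed support $d \supseteq e$ of~$\dot x$.
Some condition $p \in \PP_\beta$ forces that $S$, $A$, $\psi$ and $s_0$ are as
assumed, that $\dot\Phi$ restricts to a functor from $\G_\nu$ to $A$-torsors
which sends each $k_t$ to translation by $\varphi(k)$, and that
$\dot x \in \dot\Phi(t_{\nu,0})$. By Lemma~\ref{lemma:restrict} we may assume
that $p$ only uses coordinates in~$d^+$. We call a condition \emph{basic} if it
extends $p$ and only uses coordinates in~$d^+$.

Let $H$ act as in Lemma~\ref{lemma:heisenberg}. It fixes $\dot\Phi$, all
$\PP_\alpha$-names and the names from which $\varphi$ is defined. If
$r_1,\dots,r_m$ are basic conditions with the same restriction to $e^+$ and
$\bar h_1,\dots,\bar h_m$ are distinct, then $h_1r_1 \cup \dots \cup h_mr_m$ is
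a condition, by parts~(2) and~(3) of that lemma.

For $h \in H$, let $n(h)$ and $k(h)$ be the parameters $n_\nu$ and $k_{\nu,0}$
of its action on~$L_\alpha$. Let $m_{h,h'}$ be the isomorphism given by the
arrow $(\nu, n(h), n(h'), k(h') - k(h))$. It sends the $h$-image of any point of
$t_{\nu,0}$ to its $h'$-image. We have $m_{h',h''} \circ m_{h,h'} = m_{h,h''}$,
and~\eqref{eq:lift} gives $\pi \dot m_{h,h'} = \dot m_{\pi h,\pi h'}$ for
$\pi \in H$. The condition $hp$ forces $h\dot x \in \dot\Phi(t_{\nu,n(h)})$. So
below $hp$ and $h'p$ the expression
\[ \Delta(h,h') \defeq \dot\Phi(m_{h,h'})(h\dot x) - h'\dot x \]
denotes an element of $A$, and
\begin{equation}\label{eq:cocycle}
\Delta(h,h') + \Delta(h',h'') = \Delta(h,h'')
\end{equation}
is forced below $hp$, $h'p$ and $h''p$. Since $A$ has a $\PP_\alpha$-name, any
condition below $hp$ and $h'p$ can be extended to force $\Delta(h,h') = \tau$
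for some $\PP_\alpha$-name~$\tau$. By Lemma~\ref{lemma:restrict}, whenever a
condition forces such an equation, so does its restriction to $(hd \cup h'd)^+$.

\emph{Claim. Let $h \in \{f,g\}$. Any basic condition $r$ has a basic extension
$r'$ such that $r' \cup hr' \Vdash \Delta(1,h) = \tau$ for some
$\PP_\alpha$-name~$\tau$.}

We compare both $1$ and $h$ with $w \defeq h^2$. Extend $r \cup wr$ to force an
equation $\Delta(1,w) = \tau_1$, and restrict to $(d \cup wd)^+$. The result has
the form $r_1 \cup wr_2$, where $r_1$ and $r_2$ are basic extensions of $r$ with
the same restriction to~$e^+$. Hence $hr_1 \cup wr_2$ is a condition. Extend it
to force an equation $\Delta(h,w) = \tau_2$, and restrict to $(hd \cup wd)^+$.
The result has the form $hr' \cup wr_3$, where $r'$ and $r_3$ are basic
extensions of $r_1$ and $r_2$, respectively, with the same restriction to~$e^+$.
By~\eqref{eq:cocycle}, the condition $r' \cup hr' \cup wr_3$ forces
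$\Delta(1,h) = \tau$, where $\tau$ is a $\PP_\alpha$-name for $\tau_1 - \tau_2$.
Its restriction to $(d \cup hd)^+$ is $r' \cup hr'$. This proves the claim.

Applying the claim twice, we find a basic condition $r$ and $\PP_\alpha$-names
$\tau, \tau'$ with
\[ r \cup fr \Vdash \Delta(1,f) = \tau, \qquad r \cup gr \Vdash \Delta(1,g) = \tau'. \]
We apply $g$ to the first statement and $f$ to the second, and obtain
\[ gr \cup gfr \Vdash \Delta(g,gf) = \tau, \qquad fr \cup fgr \Vdash \Delta(f,fg) = \tau'. \]
Since $z$ fixes $d^+$ pointwise, $gfr = fgr$. Therefore the condition
$r \cup fr \cup gr \cup fgr$ forces all four equations. By~\eqref{eq:cocycle} it
forces $\Delta(1,fg) = \tau + \tau' = \Delta(1,gf)$, and hence
$\Delta(fg,gf) = 0$.

On the other hand, $gf\dot x = fgz\dot x = fg\dot x$, and $m_{fg,gf}$ is
translation by $\varepsilon$ on $t_{\nu,1}$. So the same condition forces
$\Delta(fg,gf) = \varphi(\varepsilon) = \psi(q[v]) \neq 0$. This is a
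contradiction.
\end{proof}

\section{The extent of sheaf cohomology}\label{sect:extent}

We can now show that Theorem~\ref{thm:existence} is optimal in every degree.

\begin{thm}\label{thm:sharp}
Assume ZF and the torsor principle. Let $M$ be a module over a ringed site $X$
and let $n \geq 0$.
\begin{enumerate}
\item $\Ext^k(M,F)$ is small for all $F$ and all $k \leq n+1$ if and only if $M$
is $n$-finitary.
\item $X$ has a cohomology theory if and only if $X$ is finitary.
\end{enumerate}
\end{thm}

\begin{proof}
The ``if'' directions are Theorem~\ref{thm:existence}. If $\Ext^k(M,F)$ is small
for all $F$, Scott's trick turns $\Ext^k(M,\cdot)$ into a functor to $\Ab$. The
converse in~(1) thus follows by applying Theorem~\ref{thm:continuity} to
$\Ext^{k-1}$, $\Ext^k$ and $\Ext^{k+1}$ for $k \leq n$. The converse in~(2)
follows from~(1) and Proposition~\ref{prop:unique}.
\end{proof}

\begin{cor}\label{cor:spaces}
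Assume ZF and the torsor principle.
\begin{enumerate}
\item If a locale $X$ is not compact, then $\Gamma$ is not a term of any
$\delta$-functor, and $\Ext^1(\ZZ,F)$ fails to be small for some abelian
sheaf~$F$. This applies to $\NN$ and to the real line.
\item A regular locale has a cohomology theory if and only if it is compact.
\item A scheme has a cohomology theory for abelian Zariski sheaves if and only
if it is quasicompact and quasiseparated.
\end{enumerate}
\end{cor}

\begin{proof}
For a directed open covering $(U_i)_i$ of $X$, the sheaves $\ZZ/\ZZ[U_i]$ form a
null system. The global section $1$ dies only if $U_i = X$ for some~$i$. So if
$\Gamma$ has finite character, then $X$ is compact. Now~(1) follows from
Theorems~\ref{thm:continuity} and~\ref{thm:sharp}, and
Proposition~\ref{prop:compact} gives~(2) and the ``if'' direction of~(3).

Let $X$ be a scheme with a cohomology theory. By~(1) it is covered by finitely
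many affine opens $U_1,\dots,U_m$. Let $N \subseteq \ZZ^m$ be the kernel of
$\bigoplus_i \ZZ[U_i] \to \ZZ$. The outer terms of the exact sequence
\[ \textstyle \Hom(\bigoplus_i \ZZ[U_i],\cdot) \to \Hom(N,\cdot) \to \Ext^1(\ZZ,\cdot) \]
have finite character, hence so does the middle term. The sheaf $N$ is generated
by the differences $e_i - e_j$ of basis vectors over $U_i \wedge U_j$. It is
therefore the directed union of the subsheaves $N'$ generated by the $e_i - e_j$
over quasicompact opens $W_{ij} = W_{ji} \leq U_i \wedge U_j$. The projections
$N \to N/N'$ die, so $N = N'$ for one such family $(W_{ij})$.

An integer combination of vectors $e_k - e_l$ can equal $e_i - e_j$ only if the
pairs $\{k,l\}$ which occur in it connect $i$ to~$j$. Hence, for $i \neq j$, the
open $U_i \wedge U_j$ is the join of the finitely many opens
$W_{ii_1} \wedge W_{i_1i_2} \wedge \dots \wedge W_{i_rj}$ given by paths without
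repetitions. These are quasicompact by induction on $r$, since each step
intersects two quasicompact opens of one affine open. Thus $X$ is
quasiseparated.
\end{proof}

A module over a ring is \emph{of type $\FP_n$} if and only if there is an exact
sequence $P_n \to \dots \to P_0 \to M \to 0$ with finitely generated free
modules~$P_k$.

\begin{cor}\label{cor:rings}
Assume ZF and the torsor principle. Let $R$ be a ring.
\begin{enumerate}
\item For an $R$-module $M$, the groups $\Ext^k_R(M,F)$ are small for all $F$
and all $k \leq n+1$ if and only if $M$ is of type $\FP_n$.
\item Any exact functor from $R$-modules to abelian groups is given by tensoring
with a flat module. Any projective $R$-module is finitely generated.
\end{enumerate}
\end{cor}

\begin{proof}
The criterion of Bieri and Eckmann needs no choice. The module $M$ is
$0$-finitary if and only if it is finitely generated, as the system of its
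quotients by finitely generated submodules shows. Let
$0 \to N \to P \to M \to 0$ be exact with $P$ finitely generated and free, and
let $n \geq 1$. By the long exact sequence, $M$ is $n$-finitary if and only if
$N$ is $(n-1)$-finitary. So ``$n$-finitary'' means ``of type $\FP_n$'', which
proves~(1).

An exact functor $T$ is a $\delta$-functor concentrated in one degree. By
Theorem~\ref{thm:continuity} it preserves direct sums. The canonical map
$T(R) \otimes_R F \to T(F)$ is thus bijective for free modules, and then for all
modules by right exactness, as in the Eilenberg--Watts theorem. If $P$ is
projective, then $\Hom(P,\cdot)$ is exact, so $P$ is $0$-finitary.
\end{proof}

For instance, $\Ext^1_\ZZ(\mathbb{Q},F)$ is a proper class in $W$ for some
abelian group~$F$. The countable groups of Stallings and Bieri are of type
$\FP_n$ but not $\FP_{n+1}$~\cite{bieri}. In $W$ their cohomology is small for
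all coefficients up to degree $n+1$, but not in degree $n+2$. So the first
failure can occur in any positive degree.

\begin{rem}
Blechschmidt also surmised that there is no intuitionistic proof that the
quotient of a flabby module by a flabby submodule is
flabby~\cite[Section~2]{blechschmidt}. This already follows from the failure of
exactness of countable products in~$W$. Let $F_n' \subseteq F_n$ be abelian
groups such that $\prod_n F_n \to \prod_n F_n/F_n'$ is not surjective. Let
$j : \NN \to Y$ adjoin a point whose only neighborhood is~$Y$. The sheaves
$j_*F'$ and $j_*F$ are flabby, by extension by zero. Their quotient $Q$ is not,
because $Q(Y) \to Q(\NN)$ is not surjective and any open covering of $Y$
contains~$Y$. By~\cite[Proposition~3.3]{blechschmidt}, the statement fails
internally to~$\Sh(Y)$.
\end{rem}

Finally we show that the dividing line is not a peculiarity of the model~$W$. A
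site in one model of set theory is regarded as a site in any larger model by
taking the topology generated by the old covering sieves. The implication
(1)~$\Rightarrow$~(2) below is a relative of the base change theorems for tidy
and proper morphisms of toposes~\cite{moerdijk-vermeulen,martini-wolf}.

\begin{thm}\label{thm:criterion}
Let $X$ be a site in a countable transitive model $V$ of ZFC. The following
statements are equivalent.
\begin{enumerate}
\item In $V$, the ordinary cohomology of abelian sheaves on $X$ commutes with
filtered colimits.
\item $X$ has a cohomology theory in any transitive model $V' \supseteq V$
of~ZF.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that~(1) fails. Let $n$ be least such that $H^n(X,\cdot)$ lacks finite
character in $V$, and pick a null system which witnesses this. By
Theorem~\ref{thm:existence}(1), $H^n(X,\cdot)$ is the functor $S^n$ for
$M = \ZZ$. Take $\theta$ so large that $V_\theta$ contains the site, the system
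and all sets which enter into the computation of its colimit and of $S^n$ on it,
together with their powersets. Construct $W$ with $\mu \geq |V_\theta|$. The
forcing is closed enough to add no sets of rank less than $\theta$, so the same
system shows in $W$ that $S^n$ lacks finite character. By
Theorem~\ref{thm:existence}(1), $X$ is not finitary in $W$. By
Theorem~\ref{thm:sharp} it has no cohomology theory there.

Now assume~(1) and work in $V'$. Let $a$ and $H^n$ denote sheafification and
cohomology as computed in~$V$. Finitely presented abelian presheaves, and their
maps into presheaves of $V$, are given by finite data from $V$ and can be taken
to lie in~$V$. For any abelian presheaf $N$ we define
\[ h^n(N) \defeq \colim_{P \to N} H^n(X,aP), \]
where $P$ runs over the filtered category of finitely presented presheaves
over~$N$. Only a set of data from $V$ enters into this definition. The functors
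$h^n$ commute with filtered colimits, and by~(1) we have $h^n(N) = H^n(X,aN)$
for $N \in V$. Any short exact sequence of presheaves is the filtered colimit of
the short exact sequences mapping to it whose middle and right terms are
finitely presented. These lie in $V$, so $h^\bullet$ is a $\delta$-functor on
presheaves.

Call a presheaf \emph{invisible} if all $h^n$ vanish on all of its subquotients.
Invisible presheaves are closed under subquotients, extensions and directed
unions, hence under sums of subpresheaves. For a sieve $R$ on $U$, let $N_R$ be
the quotient of the free abelian presheaf on $U$ by the one on~$R$. If $R$ is a
covering sieve of $V$, then $N_R$ is invisible. Indeed, any subquotient is a
directed colimit of quotients $N_0/N_1$ of finitely generated subpresheaves
$N_1 \subseteq N_0 \subseteq N_R$, and these lie in $V$ and are killed by~$a$.

The sieves $R$ such that $N_{f^*R}$ is invisible for all $f$ form a topology.
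For transitivity, note that for sieves $R, R'$ on $U$ the presheaf $N_{R'}$ is
an extension of a quotient of $N_R$ by a sum of quotients of the $N_{f^*R'}$,
$f \in R$. Hence $N_R$ is invisible for all covering sieves of~$V'$. Any locally
zero presheaf is a sum of quotients of such presheaves and is thus invisible. It
follows that $h^\bullet$ inverts local isomorphisms, and so it restricts to a
$\delta$-functor on the sheaves of~$V'$.

Let $F$ be a sheaf in $V'$. Any map $P \to F$ extends uniquely along the local
isomorphism $P \to aP$. So any element of $h^n(F)$ is the image of a class
$x \in H^n(X,aP)$ under a map $aP \to F$. If $n>0$, then $x$ is killed by a
monomorphism $aP \to E$ in $V$, and the sheafified pushout is a monomorphism out
of $F$ which kills the given element. If $n=0$, then $x$ is a map from the
constant presheaf $\ZZ$ to $aP$ and yields a global section of~$F$. This defines
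a natural map $h^0(F) \to \Gamma(F)$, with inverse $s \mapsto h^0(s)(1)$. Thus
$h^\bullet$ is a cohomology theory.
\end{proof}

\section{Conclusion}

Any theorem of IZF is a theorem of ZF. If ZF is consistent,
Corollary~\ref{cor:spaces} therefore rules out a construction in IZF of sheaf
cohomology for all spaces, and even for the real line alone, whether by flabby
resolutions or by any other means. For finitary sites,
Theorem~\ref{thm:existence} provides such a construction, and by
Theorem~\ref{thm:sharp} ZF cannot prove that any further site admits one. We
end with three comments on the scope of these results.

\begin{enumerate}
\item Our construction is impredicative, since $\Q F$ refers to the set of all
submodules of a module. We have not investigated a predicative version or the
extraction of algorithms.

\item The torsor principle contradicts countable choice, which would make
countable products exact. We make no claim about foundations which include weak
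choice principles or higher inductive types.

\item We have characterized the sites on which \emph{all} sheaves have
cohomology groups. On other sites, particular sheaves may still have small
cohomology, and our results do not say which ones do.
\end{enumerate}

\end{document}
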